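\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tu}{\mathcal{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\LL}{\mathsf{L}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title{The Minimal Frequency of Waves Following a Null Geodesic -- with Applications to Black Hole Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sbierski showed that on a globally hyperbolic Lorentzian manifold there are waves which follow a given null geodesic, and carry its energy, up to any finite time $T$. We determine, up to a factor $e^{o(T)}$, the frequency that this requires. Assume that the geometry is bounded near the geodesic. In a sufficiently narrow tube, of radius $\delta=e^{-\beta T}$, the minimal frequency among all solutions is $\delta^{-2}\D(T)$, where $\D(T)$ is the largest amplification of Jacobi fields divided by the energy of the geodesic. For a Lyapunov regular geodesic this holds for every $\beta>0$, and $\D(T)$ grows at the rate of the top Lyapunov exponent $\nu$. If the linearised flow is almost reducible, $\nu$ is also the optimal rate in small tubes of fixed radius. Examples show that neither of the last two hypotheses can be omitted. No stationarity or hyperbolicity is assumed, and red-shift and blue-shift are allowed. In particular, a wave of frequency $\lambda$ can follow a photon orbit of a Schwarzschild black hole of mass $m_0$ for a time $3\sqrt3\,m_0\log\lambda$, and a generator of the horizon for a time $4m_0\log\lambda$, and both constants are optimal.
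\end{abstract}

\tableofcontents

\section{Introduction}

Let $\gamma$ be an affinely parametrised null geodesic in a globally hyperbolic Lorentzian manifold $(M,g)$ which is foliated by spacelike slices $\Sigma_\tau$. A timelike vector field $N$ assigns to $\gamma$ the energy
\[
\E(\tau)=-g(N,\dot\gamma)\big|_{\gamma\cap\Sigma_\tau}\;,
\]
and it also assigns an energy to each solution of the wave equation $\Box_g v=0$. Using Gaussian beams, Sbierski \cite{Sb} proved the following:
\begin{equation}\label{old}
\begin{split}
&\text{For every $T$ there are solutions whose energy remains in a prescribed}\\[-2pt]
&\text{neighbourhood of $\gamma$, and remains close to $\E(\tau)$, for $0\le\tau\le T$.}
\end{split}
\end{equation}
The frequency $\lambda$ of these solutions has to be large, in a way that depends on $T$ and is not specified. Accordingly, \eqref{old} shows that decay estimates must lose regularity at trapping, but not how much.

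In Part I we determine the relation between $\lambda$ and $T$. Let $m(t,s)$ be the norm of the linearised null geodesic flow along $\gamma$ from time $s$ to time $t$, and let $\nu$ be its exponential growth rate. Assuming that the geometry is bounded near $\gamma$, we show in Theorem \ref{exist} that
\begin{equation}\label{new1}
\text{\eqref{old} holds at frequency $\lambda$ up to the time $T=(\nu+\epsilon)^{-1}\log\lambda$.}
\end{equation}
The main result, Theorem \ref{main}, adds a lower bound for the frequency which is valid for \emph{all} solutions, whatever their form. Put
\begin{equation}\label{defD}
\D(T)=\max_{0\le s\le t\le T}\frac{m(t,s)}{\E(s)}\;.
\end{equation}
Informally, the theorem says:
\begin{equation}\label{new2}
\begin{split}
&\text{The least frequency of a solution which follows $\gamma$ up to time $T$}\\[-2pt]
&\text{inside a tube of radius $\delta$ is $\delta^{-2}\,\D(T)\,e^{o(T)}$.}
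\end{split}
\end{equation}
This holds for every $\gamma$ if $\delta=e^{-\beta T}$ and $\beta$ is large enough. It holds for every $\beta>0$ if $\gamma$ is Lyapunov regular, and then $\D(T)=e^{\nu T+o(T)}$. If the linearised flow is almost reducible, for instance periodic, then $\nu$ is the optimal rate also for small tubes of fixed radius. One might hope that \eqref{new2} holds for all geodesics and all small tubes. We show that this is false.

Part II contains the following applications.
\begin{enumerate}
\item A trapped null geodesic whose energy is bounded below forces a loss of at least $\sqrt{\log\lambda}$ in the norm of the data in an integrated local energy decay (ILED) estimate. The spacetime need not be stationary.
\item On the photon sphere of a Schwarzschild black hole of mass $m_0$ the optimal time is $3\sqrt3\,m_0\log\lambda$. The corresponding result holds for the spherical photon orbits of Kerr.
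\item On the event horizon of Schwarzschild the optimal time is $4m_0\log\lambda$. Here the obstruction is the red-shift.
\end{enumerate}

\subsubsection*{Outline of the paper}

Section \ref{review} discusses earlier work and Section \ref{notation} fixes notation. The theorems are stated in Section \ref{setting}. Section \ref{packets} collects the microlocal tools, and Section \ref{construction} constructs the localised solutions. Section \ref{uncertainty} proves an uncertainty principle along null geodesics, from which the lower bounds are deduced in Sections \ref{narrow} and \ref{fixed}. The applications are in Section \ref{applications} and the counterexamples in Appendix \ref{examples}.

\subsection{A brief review of earlier work}\label{review}

Localised solutions were used by Ralston \cite{Ra69,Ra82} to obstruct uniform decay. The characterisation of their energy in the absence of a timelike Killing field is due to Sbierski \cite{Sb}.

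For semiclassical Schr\"odinger equations, propagation over logarithmic times is well studied. In our notation, the Gaussian approximation of Combescure and Robert \cite{CR} is valid up to $\frac1{6\nu}\log\lambda$. Descriptions up to $\frac1{2\nu}\log\lambda$ were given by Eswarathasan and Nonnenmacher \cite{EN} near closed hyperbolic orbits, and by Taboada \cite{Ta} in a normally hyperbolic setting. The result closest to \eqref{new1} is that of Dyatlov and Waters \cite{DW}. For a time independent Hamiltonian, and with $\nu$ a uniform expansion rate, they localise a beam for almost the time $\nu^{-1}\log\lambda$ by starting in the middle of the interval, and they deduce a lower bound for the loss of derivatives in exponential decay. We use their idea. In our setting the frequency at time $\tau$ is $\lambda\E(\tau)$, which may differ from $\lambda$ by a power of $\lambda$, and the midpoint has to be replaced by a time determined by $\E$. A logarithmic loss for general trapping in the time independent case was proved by Bony, Burq and Ramond \cite{BBR}.

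In the converse direction, the hyperbolic dispersion estimates of \cite{AN,NZ} concern uniformly hyperbolic flows and involve the sum of the positive exponents rather than the largest one. On locally symmetric spaces the slow exponents can be discarded \cite{AS}. For subextremal Kerr and its stationary perturbations, Dyatlov \cite{Dy} bounded the local energy norm at frequency $\lambda$ by $\lambda^{1/2}e^{-(\nu_{\min}-\epsilon)t/2}$ for logarithmic times, where $\nu_{\min}$ is the least expansion rate on the trapped set. His proof uses normal hyperbolicity. The lower bounds in \eqref{new2} concern a single geodesic in a general spacetime and, as far as we know, are new.

Their proof rests on the observation, going back to Larkin and Ovchinnikov \cite{LO}, that commutators of Heisenberg operators follow the linearised flow. We control the error in operator norm by expanding into Weyl operators, as is done for Lieb--Robinson bounds in \cite{NRSS}. This remains possible after the time at which Egorov's theorem ceases to apply.

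\subsection{Notation}\label{notation}

The manifold $(M,g)$ is smooth, time oriented, globally hyperbolic and of dimension $n+1\ge3$. The time function $t$ has timelike gradient, $\Sigma_\tau=\{t=\tau\}$ has induced metric $\bar g$ and future unit normal $\nn$, and $\Sigma_0$ is a Cauchy hypersurface. Both $N$ and $\gamma$ are future directed, $\gamma$ meets every $\Sigma_\tau$ with $\tau\ge0$, and $\E(0)=1$. For $A\subseteq M$ we put
\[
E_{\tau,A}(u)=\int_{\Sigma_\tau\cap A}\Big(\mathrm{Re}(Nu\cdot\nn\bar u)-\tfrac12g(N,\nn)\,g^{-1}(du,d\bar u)\Big)\,\mathrm{vol}_{\bar g}\;,\qquad E_\tau=E_{\tau,M}\;.
\]
We write $\Psi^s$ for the Weyl quantisations $b^w$ of symbols on $[0,\infty)_t\times\R^{2n}$ with $|\partial_{t,x}^\alpha\partial_\xi^{\alpha'}b|\le C_{\alpha\alpha'}\langle\xi\rangle^{s-|\alpha'|}$. The standard calculus, including the Calder\'on--Vaillancourt theorem, is used freely \cite{Ho,Zw}. Unmarked norms are $L^2$ or operator norms, and $\|F\|_S$ is the norm in $L^2(S)$. The standard symplectic matrix is $J$. Finally, $a\asymp b$ means $ca\le b\le Ca$ with positive constants $c,C$.

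\section{Part I: The frequency needed to follow a null geodesic}

\subsection{Solutions with localised energy and their minimal frequency}\label{setting}

A statement that is uniform in $T$ needs hypotheses that are uniform in $T$. We assume throughout:
\begin{enumerate}
\item[(H1)] A neighbourhood of $\gamma$ in $\{t\ge0\}$ has coordinates $(t,x)\in[0,\infty)\times\{|x|<1\}$ in which $\gamma=\{x=0\}$. The components of $g$, $g^{-1}$ and $N$ are bounded with all derivatives, and $g^{tt}\le-c$, $g(N,N)\le-c$. We put $\N_\delta=\{|x|<\delta\}$.
\item[(H2)] If $u$ has vanishing Cauchy data on $\Sigma_0$ and $\Box u$ is supported in $\N_1$ for $0\le t\le\tau$, then $E_\tau(u)\le Ce^{C\tau}\|\Box u\|^2_{L^2(0\le t\le\tau)}$.
\end{enumerate}
On a compact time interval (H1) is automatic. Hypothesis (H2) is the usual energy estimate. It follows from Gronwall's inequality when the bounds on the lapse, on $N$ and on $\nabla N$ required in \cite[Theorem 2.1]{Sb} hold uniformly in $T$. It is not used for the lower bounds.

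We extend $g$ from $\{|x|\le\frac12\}$ to $[0,\infty)\times\R^n$ by interpolating lapse, shift and $\bar g$ with constants. Let $H(t,x,\xi)$ be the number for which $-H\,dt+\xi\,dx$ is dual to a future directed null vector. It is homogeneous of degree one in $\xi$, and its Hamiltonian flow $\Phi_{t,s}$ is the null geodesic flow parametrised by $t$. The geodesic $\gamma$ gives the orbit $(0,\xi_\gamma(t))$, where $\xi_\gamma$ is the spatial part of $\dot\gamma^\flat$. Put
\[
\ell(t)=|\xi_\gamma(t)|\asymp\E(t)\;,\qquad \omega(t)=\xi_\gamma(t)/\ell(t)\;.
\]
Around a point $\rho=(x,\xi)$ we use the coordinates
\[
z=z_\rho(x',\xi')=\Big(x'-x,\ \frac{\xi'-\xi}{|\xi|}\Big)\;,\qquad B(\rho,r)=\{|z_\rho|<r\}\;.
\]
Let $\M(t,s)$ be the matrix of $d\Phi_{t,s}$ along $\gamma$ in these coordinates, and let $m(t,s)=\|\M(t,s)\|$. Up to bounded factors, $m(t,s)$ is the largest amplification of $|Y|+|\nabla_{\dot\gamma}Y|/\E$ among the Jacobi fields $Y$ of variations through null geodesics, where $|Y|$ is measured modulo $\dot\gamma$. The flow is symplectic and commutes with dilations in $\xi$. Hence, for all $s,t\ge0$ and some $C_0\ge0$,
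\begin{equation}\label{sympl}
\M(t,s)J\M(t,s)^T=\frac{\ell(s)}{\ell(t)}J\;,\qquad \frac{m(t,s)}{\ell(s)}=\frac{m(s,t)}{\ell(t)}\;,\qquad 1\le m(t,s)\le Ce^{C_0|t-s|}\;.
\end{equation}

\begin{definition}
The \emph{exponent} $\nu\in[0,C_0]$ of $\gamma$ is the least number such that for every $\eta>0$
\[
m(t,s)\le C_\eta\,e^{\nu(t-s)+\eta t}\qquad(0\le s\le t)\;.
\]
We call $\gamma$ \emph{regular} if $m(T,0)=e^{\nu T+o(T)}$. We call $\gamma$ \emph{almost reducible} if there is a real diagonal matrix $\LL$ with the following property: for every $\eta>0$ there are complex matrices $P(t)$, bounded together with their inverses, such that
\begin{equation}\label{ar}
\big\|P(t)\M(t,s)P(s)^{-1}-e^{(t-s)\LL}\big\|\le\eta\qquad(0\le t-s\le1)\;.
\end{equation}
\end{definition}

A geodesic which is regular in Lyapunov's sense is regular in this sense, and $\nu$ is then its top Lyapunov exponent \cite{BP}. By Floquet's theorem and the Jordan normal form, $\gamma$ is almost reducible if the linearised equation has periodic, or asymptotically periodic, coefficients. Almost reducible geodesics are regular by Lemma \ref{cone} below. Since \eqref{sympl} gives $\ell(s)/\ell(t)\le m(t,s)$, we always have
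\begin{equation}\label{Dbounds}
m(T,0)\le\D(T)\le e^{\nu T+o(T)}\;,\qquad \D(T)+\E(T)\le Ce^{C_0T}\;.
\end{equation}

We write $\|dv\|_{H^s}$ for the sum of the $H^s(|x|<1)$ norms of $\partial_tv$ and $\partial_xv$ at $t=0$.

\begin{theorem}\label{exist}
Let $\epsilon>0$ and $k\in\mathbb N$. There is $\lambda_0$ with the following property. Let $\lambda\ge\lambda_0$, $0\le T\le\epsilon^{-1}\log\lambda$ and $\delta\le1$, and assume one of the conditions
\begin{enumerate}[(i)]
\item $\delta\ge\lambda^{-\frac12+\epsilon}e^{\nu T/2}$,
\item $\delta\ge\lambda^{-\frac12+\epsilon}\D(T)^{1/2}$ \ and \ $\lambda^{\frac12-\epsilon}\ge\D(T)^{3/2}\max_{[0,T]}\E$.
\end{enumerate}
Then there is a solution $v\in C^\infty(M,\C)$ of $\Box v=0$ with data supported in $\N_\delta$, such that $\|dv\|_{H^s}\le C_s\lambda^s$ for all $s\ge0$ and
\[
\big|E_{\tau,\N_\delta}(v)-\E(\tau)\big|\le\delta\,\E(\tau)\;,\qquad E_{\tau,M\setminus\N_\delta}(v)\le\lambda^{-k}\E(\tau)\qquad(0\le\tau\le T)\;.
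\]
In case (ii), $\lambda_0$ and $C_s$ depend on the spacetime and on $\gamma$ only through the constants in (H1) and (H2).
\end{theorem}

Keeping $T$ fixed and letting $\lambda\to\infty$ recovers \eqref{old}. For the converse we ask much less of a solution than Theorem \ref{exist} provides.

\begin{definition}
A solution $v\in C^\infty(M,\C)$ \emph{follows $\gamma$ up to time $T$ with width $\delta$ and leakage $\mu$} if
\[
\tfrac12\E(\tau)\le E_{\tau,\N_\delta}(v)\le2\E(\tau)\;,\qquad E_{\tau,M\setminus\N_\delta}(v)\le\mu\,\E(\tau)\qquad(0\le\tau\le T)\;.
\]
Its \emph{frequency} is $\Lambda(v)=\|dv\|_{H^1}$. The infimum of $\Lambda(v)$ over all such solutions is denoted by $\Lambda(T,\delta,\mu)$.
\end{definition}

\begin{theorem}\label{main}
Let $\delta=e^{-\beta T}$, and let $\mu=\mu(T)$ be any function with $\mu\to0$ and $\log(1/\mu)=O(T)$ as $T\to\infty$.
\begin{enumerate}[(a)]
\item For every $\gamma$ and every $\beta>3C_0$ we have $\Lambda(T,\delta,\mu)=\delta^{-2}\,\D(T)\,e^{o(T)}$.
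\item If $\gamma$ is regular, this holds for every $\beta>0$. That is, $\Lambda(T,\delta,\mu)=e^{(\nu+2\beta)T+o(T)}$.
\end{enumerate}
For tubes of fixed radius we have:
\begin{enumerate}
\item[(c)] Let $\gamma$ be almost reducible and let $\epsilon,\sigma>0$. For every sufficiently small fixed $\delta>0$ and all large $T$,
\[
e^{(\nu-\epsilon)T}\le\Lambda(T,\delta,e^{-\sigma T})\le e^{(\nu+\epsilon)T}\;.
\]
\end{enumerate}
\end{theorem}

Some remarks on the scope of the theorem are in order.
\begin{enumerate}[i)]
\item By Appendix \ref{examples}, the formula in (a) can fail for small $\beta$ if $\gamma$ is not regular, and (c) can fail if $\gamma$ is only regular.
\item In (c) the leakage decays exponentially, although at an arbitrarily slow rate. We do not know how far this can be relaxed.
\item The factor $e^{o(T)}$ is not determined. For $\nu=0$, part (c) therefore does not distinguish stable from degenerate trapping.
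\end{enumerate}

Both theorems are unaffected by multiplying $t$ by a constant. In the proofs we may therefore take the unit of time so short that $|\partial_\xi H|\le\frac1{100}$ and
\begin{equation}\label{twist}
d_t(x,\xi):=|x|+\Big|\frac{\xi}{|\xi|}-\omega(t)\Big|\le C\big(|x|+|x_1|\big)\qquad\text{if }(x_1,\xi_1)=\Phi_{t\pm1,t}(x,\xi)\;.
\end{equation}
To see \eqref{twist}, reduce to $x=0$ by Lipschitz dependence. Up to a constant factor, the map $\xi/|\xi|\mapsto x_1$ is then $C^1$-close to $\partial_\xi H(t,0,\cdot)$, which embeds the sphere as an ellipsoid, and it sends $\omega(t)$ to $0$.

\subsection{The half wave equation and wave packets}\label{packets}

The first lemma is a form of the approximate diagonalisation used to construct Hadamard states, see \cite{GOW}. It is based on the charge
\begin{equation}\label{green}
\Omega_t(u,u')=\frac i2\int_{\R^n}\big(\bar u'\,\nn u-u\,\nn\bar u'\big)\,\mathrm{vol}_{\bar g}\;,\qquad
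\frac{d}{dt}\Omega_t(u,u')=-\frac i2\int_{\R^n}\big(\bar u'\,\Box u-u\,\Box\bar u'\big)\sqrt{|\det g|}\,dx\;.
\end{equation}

\begin{lemma}\label{half}
There are $A=a^w\in\Psi^1$ with $a$ real and principal symbol $H$, and $Q\in\Psi^{-1/2}$ with principal symbol $|\xi|_{\bar g}^{-1/2}(\det\bar g)^{-1/4}$, and $\mathcal R\in\Psi^{-\infty}$, such that $(\partial_t+iA)\psi=0$ implies $\Box(Q\psi)=\mathcal R\psi$.
\end{lemma}

\begin{proof}
Let $A_0\in\Psi^1$ have principal symbol $H$. If $\partial_tu=-iA_0u$, then $\Box u=P_0u$ with $P_0\in\Psi^1$. Adding $b^w\in\Psi^{-j}$, $j\ge0$, to $A_0$ changes $P_0$ by an operator of order $1-j$. Its principal symbol is $b$ times an elliptic symbol, because $H$ is a simple root of the null condition. By induction and asymptotic summation we arrange $P_0\equiv0$, where $\equiv$ is equality modulo $\Psi^{-\infty}$. No equation is integrated in time, so all bounds are uniform in $t$.

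On these solutions $\nn$ acts with principal symbol $-i|\xi|_{\bar g}$. Hence $\Omega_t(u,u)=\langle Bu,u\rangle$ with $B\in\Psi^1$ symmetric, of principal symbol $|\xi|_{\bar g}\sqrt{\det\bar g}$. By \eqref{green}, $\dot B+iA_0^*B-iBA_0\equiv0$. Choose $\Theta\in\Psi^{1/2}$ with positive principal symbol and $\Theta^*\Theta\equiv B$, and let $Q$ be a parametrix of $\Theta$. Then $A_1=\Theta A_0Q+i\dot\Theta Q$ satisfies
\[
\Theta^*(A_1-A_1^*)\Theta\equiv i(\dot B+iA_0^*B-iBA_0)\equiv0\;,\qquad \dot Q-iQA_1\equiv-iA_0Q\;.
\]
We take $A=\frac12(A_1+A_1^*)$.
\end{proof}

Let $U(t,s)$ be the unitary propagator of $\partial_t+iA$. Commuting with $x$ and $D$ shows that, for each $k$, it is bounded by $C_ke^{C_k|t-s|}$ in the norm $\sum_{|\alpha|+|\alpha'|\le k}\|x^\alpha D^{\alpha'}\psi\|$.

We use a variant of the wave packet transform of C\'ordoba and Fefferman \cite{CF}. Fix a real $\varphi\in C_0^\infty(\{|\xi|<\frac14\})$ with $\|\varphi\|=1$. For $\rho=(x,\xi)$ define, using the unitary Fourier transform,
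\[
\hat\phi_\rho(\xi')=(2\pi)^{-\frac n2}e^{-ix\cdot\xi'}\langle\xi'\rangle^{-\frac n4}\varphi\big(\langle\xi'\rangle^{-\frac12}(\xi'-\xi)\big)\;,\qquad \W\psi(\rho)=\langle\psi,\phi_\rho\rangle\;.
\]
By Plancherel's theorem $\W:L^2(\R^n)\to L^2(\R^{2n})$ is an isometry, and $\|\langle\xi\rangle^s\W\psi\|\asymp\|\psi\|_{H^s}$.

Let $Z=Z_\rho$ be the vector of self-adjoint operators with symbol $z_\rho$. A family of functions $\phi$ consists of \emph{packets at $\rho$}, where $|\xi|\ge1$, if $\|Z^\alpha\phi\|\le C_\alpha|\xi|^{-|\alpha|/2}$ for all $\alpha$. Equivalently, $\phi(x')=|\xi|^{n/4}e^{i\xi\cdot(x'-x)}f(|\xi|^{1/2}(x'-x))$ with $f$ bounded in the Schwartz space. The $\phi_\rho$ are packets, and $\|\phi_\rho\|\asymp1$.

\begin{lemma}\label{pack}
Let $\phi$ be a packet at $\rho$. Then $|\W\phi|\le C_k(1+|\xi|^{1/2}|z_\rho|)^{-k}$ for all $k$. If $B\in\Psi^s$, then $|\xi|^{-s}B\phi$ is a packet at $\rho$. If $|t-s|\le1$, then $U(t,s)\phi$ is a packet at $\Phi_{t,s}\rho$.
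\end{lemma}

\begin{proof}
The first claim follows by writing $\W\phi$ on the Fourier side and integrating by parts. For the other two, cut off the symbols to a large annulus $|\xi'|\asymp|\xi|$. This changes their action on packets by $O(|\xi|^{-\infty})$ in every Schwartz seminorm centred at $x$. In the variables $|\xi|^{1/2}z$ the cut off symbol of $|\xi|^{-s}B$ is bounded with all derivatives, which gives the second claim.

Let $\tilde a$ be the cut off symbol of $A$, let $(x(t),\xi(t))=\Phi_{t,s}\rho$, and put $Y=\big(|\xi|^{1/2}(x'-x(t)),|\xi|^{-1/2}(D-\xi(t))\big)$. Regard the Weyl symbol of $[\partial_t+i\tilde a^w,Y_j]$ as a function of the symbol of $Y$. It is bounded at the origin by Hamilton's equations, and all its derivatives of positive order are bounded. Thus $[\partial_t+i\tilde a^w,Y^\alpha]=\sum_{|\alpha'|\le|\alpha|}B_{\alpha'}Y^{\alpha'}$ with uniformly bounded operators $B_{\alpha'}$. By Gronwall's inequality the evolution under $\tilde a^w$ maps packets to packets. Duhamel's formula transfers this to $U$.
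\end{proof}

Fix $\epsilon_0\in(0,\frac1{12}]$. A \emph{chain} is a curve $\rho(t)$, run forwards or backwards in time, which is an orbit of $\Phi$ except for jumps. At integer times and at its final time it may jump from $\rho=(x,\xi)$ to any point of $B(\rho,|\xi|^{-1/2+\epsilon_0})$. Its value at such a time is the value after the jump. The matrices $\M(t,s)$ and their norms $m(t,s)$ are defined for a chain by solving the linearised Hamilton equations along it.

For $|t-s|\le1$ and $S\subseteq\{|x|\le1,\ |\xi|\ge\lambda\}$, let $S^+$ be the set reached from $\Phi_{t,s}(S)$ by one jump. Estimating the Hilbert--Schmidt norm by Lemma \ref{pack} gives
\begin{equation}\label{step}
\big\|\langle\rho\rangle^k(1-1_{S^+})\,\W U(t,s)\W^*\,1_S\big\|\le C_k\lambda^{-k}\qquad\text{for all }k\;.
\end{equation}

Suppose now that there is a large parameter $\lambda$, that times are $O(\log\lambda)$, and that the sets and chains considered lie in $\{|x|\le\frac18,\ \lambda^c\le|\xi|\le\lambda^C\}$. \emph{Negligible} means $O(\lambda^{-\infty})$; for functions this refers to every Schwartz seminorm, unless a norm is specified. We say that $w$, with $\|w\|\le C$, \emph{lives on $S$} if $\|\langle\rho\rangle^k(1-1_S)\W w\|$ is negligible for all $k$. Iterating \eqref{step}, we obtain:
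\begin{enumerate}
\item[(W1)] If $w$ lives on $S$, or if $w=\W^*1_Sf$ with $\|f\|\le C$, then $U(t,s)w$ lives on the set of end points of the chains from time $s$ to time $t$ that start in $S$.
\end{enumerate}
Let $w$ live on $B(\rho,r)$, where $|\xi|^{-1/2+\epsilon_0}\le r\le\frac1{10}$. Up to a negligible term, $w$ is a superposition, of polynomially bounded mass, of packets at points of this ball. Their width $|\xi|^{-1/2}$ is smaller than $r$ by a power of $\lambda$. This has two consequences.
\begin{enumerate}
\item[(W2)] For each unit vector $q$, the function $1_{|q\cdot Z|\ge2r}\,w$ is negligible in $L^2$. Also $b^ww$ is negligible if $b$ vanishes on $B(\rho,2r)$ and is built from symbols, polynomials and cut-offs in $z$ at scales at least $r$.
\item[(W3)] Up to negligible terms, $\|Zw\|\le Cr\|w\|$, and $\|b^ww-b(\rho)w\|\le Cr|\xi|^s\|w\|$ for $b^w\in\Psi^s$.
\end{enumerate}
Conversely, if $\|Z^\alpha w\|\le C_\alpha(\lambda^{-c}r)^{|\alpha|}$ for all $\alpha$, then $w$ lives on $B(\rho,r)$, because $w$ is then separated in position or in frequency from each $\phi_{\rho'}$ with $\rho'\notin B(\rho,r)$.

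\subsection{The construction of the localised solutions}\label{construction}

\begin{proof}[Proof of Theorem \ref{exist}]
Put $\rho(t)=(0,\lambda\xi_\gamma(t))$ and $r=\lambda^{-\epsilon/2}\delta$. We show below that, for small $\epsilon_0$, one has $r\ge(\lambda\ell(t))^{-1/2+\epsilon_0}$ and there is a solution of $(\partial_t+iA)\psi=0$ such that
\begin{equation}\label{goal}
\|\psi\|=1\quad\text{and}\quad\psi(t)\text{ lives on }B(\rho(t),r)\text{ for }0\le t\le T\;.
\end{equation}
Granting this, set $\tilde u=\lambda^{-1/2}\chi_0(x/\delta)Q\psi$, where $\chi_0\in C_0^\infty(\{|x|<\frac12\})$ is real and equals one for $|x|\le\frac14$. By (W2) the cut-off has a negligible effect, so $\Box\tilde u$ is negligible by Lemma \ref{half}, and $\|d\tilde u\|_{H^s}\le C_s\lambda^s$. Let $q_0$ be the principal symbol of $Q$ at $\rho(t)$. By (W3), $d\tilde u$ equals $i\lambda^{1/2}q_0\,\psi\,\dot\gamma^\flat$ up to a relative error $O(r)$ in $L^2$. Since $\dot\gamma$ is null and $-\lambda g(\nn,\dot\gamma)\,q_0^2\sqrt{\det\bar g}=1$, we obtain
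\[
E_\tau(\tilde u)=\lambda\,g(N,\dot\gamma)\,g(\nn,\dot\gamma)\,q_0^2\sqrt{\det\bar g}\;\big(1+O(r)\big)=\E(\tau)\big(1+O(r)\big)\;.
\]
Let $v$ be the solution with the Cauchy data of $\tilde u$. By (H2), $E_\tau(v-\tilde u)$ is negligible. As $\E(\tau)\ge\lambda^{-C}$, the theorem follows.

\emph{Proof of \eqref{goal} in case (i).} Put $K=\lambda^{\epsilon/10}$. For large $\lambda$ we have $m(t,s)\le Ke^{\nu(t-s)}$ for $0\le s\le t\le T$. Let
\[
p(t)=e^{\nu t}\ell(t)/\ell(0)\;,\qquad q(t)=e^{\nu t}p(t)\;.
\]
For $s\le t$, \eqref{sympl} gives $1\le m(s,t)\le Kp(t)/p(s)$. Hence $p(s)\le Kp(t)$ and $q(s)\le Kq(t)$. Let $t_0$ be the first time in $[0,T]$ with $q(t_0)=e^{\nu T}$, and let $t_0=T$ if there is none. We take $\psi(t_0)=\phi_{\rho(t_0)}/\|\phi_{\rho(t_0)}\|$ and propagate backwards and, if $t_0<T$, also forwards.

Use the weight $b(t)=1/p(t)$ in the backward direction and $b(t)=e^{-\nu(T-t)}$ in the forward direction. In both cases $b\le K$, and if $s$ lies between $t_0$ and $t$, then
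\begin{equation}\label{weight}
m(t,s)\le K\,\frac{b(t)}{b(s)}\;,\qquad \Big(\frac{\ell(0)}{\ell(s)}\Big)^{1/2}\le K^{1/2}e^{\nu T/2}\,b(s)\;.
\end{equation}
Indeed, the last left hand side equals both $q(s)^{1/2}/p(s)$ and $q(s)^{-1/2}e^{\nu s}$. We have $q(s)\le e^{\nu T}$ in the backward direction and $q(s)\ge K^{-1}e^{\nu T}$ in the forward direction.

Put $h=K^2\lambda^{-1/2}e^{\nu T/2}\le K^{-8}\delta$, and choose $\epsilon_0$ so small that $(\lambda\ell)^{\epsilon_0}\le K$ on $[0,T]$. By \eqref{weight}, $(\lambda\ell(s))^{-1/2+\epsilon_0}\le hb(s)\le r$. Consider a chain which starts within one jump of $\rho(t_0)$. Let $z_j$ be its coordinates relative to $\rho$ at its successive jump times $t_j$. As long as these are small,
\[
z_{j+1}=\M(t_{j+1},t_j)z_j+O\big(|z_j|^2+hb(t_{j+1})\big)\;.
\]
By \eqref{weight}, the numbers $y_j=|z_j|/b(t_j)$ satisfy $y_j\le CK\big((j+1)h+K\sum_{i<j}y_i^2\big)$. Since $K^5h\le1$ and $j=O(\log\lambda)$, induction gives $y_j<K^2h$. Thus $|z_j|<K^3h\le r$, and (W1) gives \eqref{goal}.

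\emph{Proof of \eqref{goal} in case (ii).} Here we choose the shape of a Gaussian optimally. Let $\M_j=\M(j,0)$ and $\mathsf Q=\sum_{0\le j\le T}\M_j^T\M_j$. By Williamson's normal form there is a symplectic matrix $\mathsf S$ with $\mathsf S^T\mathsf Q\mathsf S=\mathrm{diag}(d_1,\dots,d_n,d_1,\dots,d_n)$, where $\pm id_l$ are the eigenvalues of $J\mathsf Q$. By \eqref{sympl}, $\M_jJ\M_i^T=\frac{\ell(0)}{\ell(i)}\M(j,i)J$. Hence
\[
2\sum_ld_l^2=-\mathrm{tr}\,(J\mathsf Q)^2=\sum_{i,j}\|\M_jJ\M_i^T\|_{\mathrm{HS}}^2\le C(T+1)^2\D(T)^2\;.
\]
It follows that
\[
r_0:=\lambda^{-1/2}\max_{t\le T}\|\M(t,0)\mathsf S\|\le C(T+1)^{1/2}\lambda^{-1/2}\D(T)^{1/2}\;.
\]
By (ii) we have $r_0\le\lambda^{-\epsilon/4}r$ and $\lambda\ell(t)r_0^3\le\lambda^{-\epsilon/2}$. By \eqref{sympl}, $r_0\ge c(\lambda\ell(t))^{-1/2}$, which gives the required lower bound for $r$.

The operators $Y=(\lambda\ell(0))^{1/2}\mathsf S^{-1}Z_{\rho(0)}$ satisfy the canonical commutation relations. Let $\phi$ be the normalised ground state of $|Y|^2$, and let $\psi=U(t,0)\phi$. We expand $\psi$ as in \cite{CR}. Let $a_l$ be the Taylor polynomial of degree $l$ of $a$ at $\rho(t)$, and put
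\begin{equation}\label{quad}
a_*(t,\rho')=a(t,\rho(t))+\nabla H(t,\rho(t))\cdot(\rho'-\rho(t))+\tfrac12\nabla^2H(t,\rho(t))(\rho'-\rho(t))^{\otimes2}\;.
\end{equation}
The propagator $U_*$ of $a_*^w$ satisfies $U_*^*Z_{\rho(t)}U_*=\M(t,0)Z_{\rho(0)}$, which is linear in $Y$ with coefficients $O(r_0)$. Therefore $U_*^*(a_l-a_*)^wU_*$ is a polynomial in $Y$ with coefficients $O(\lambda\ell r_0^3+r_0)=O(\lambda^{-\epsilon/2})$.

The first $l$ terms of the Dyson series give $\psi_l=U_*\,\pi_l(t,Y)\phi$, where $\pi_l$ is a polynomial with bounded degree and coefficients, and $(\partial_t+ia_l^w)\psi_l=O(\lambda^{-\epsilon l/3})$ in $L^2$. We have $\|Z^\alpha\psi_l\|\le C_{\alpha,l}r_0^{|\alpha|}$, so $\psi_l$ lives on $B(\rho(t),r)$. By (W2) and Taylor's formula, $(a-a_l)^w\psi_l=O(\lambda^Cr^l)$. Duhamel's formula now gives $\psi-\psi_l=O(\lambda^{C-\epsilon l/3})$ in any given Schwartz seminorm, with $C$ independent of $l$. Since $l$ is arbitrary, $\|Z^\alpha\psi\|\le C_\alpha r_0^{|\alpha|}$ for all $\alpha$. This implies \eqref{goal}.
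\end{proof}

The upper bounds in Theorem \ref{main} follow. For (b) and (c) use (i) with $\lambda=\delta^{-2}e^{(\nu+\epsilon')T}$, where $\epsilon'>0$ is arbitrary and $\epsilon$ is small in terms of it. For (a) use (ii) with $\lambda=\delta^{-2}\D(T)e^{\epsilon'T}$. The second condition in (ii) holds because $\delta\,\D(T)\max\E\le1$ by \eqref{Dbounds}.

\subsection{An uncertainty principle along null geodesics}\label{uncertainty}

We now consider an arbitrary solution which follows $\gamma$, and begin by transferring it to phase space. Let $\xi^\perp$ be the part of $\xi$ orthogonal to $\omega(t)$, and put $r(\xi)=\max(\delta,|\xi|^{-1/2+\epsilon_0})$.

\begin{lemma}\label{data}
Let $v$ follow $\gamma$ up to time $T\ge2$, with sufficiently small width $\delta$ and leakage $\mu$. There is a function $\psi(t)=\psi_v(t)$ such that $F_t=\W\psi(t)$ and $G_t=(\langle\xi\rangle/\ell(t))^{1/2}F_t$ have the following properties on $[0,T]$. The constants do not depend on $v$, $T$, $\delta$ or $\mu$.
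\begin{enumerate}[(1)]
\item $\|G_t\|\le C$ and $\|\langle\xi\rangle G_0\|\le C\Lambda(v)$. For each $t$, the bound $\|G_t\|\ge c$ holds for $v$ or for $\bar v$.
\item If $|t-s|\le1$ and $|x|\le\frac18$, then $\langle\psi(s),\phi_\rho\rangle=\langle\psi(t),U(t,s)\phi_\rho\rangle+O(|\xi|^{-\infty})\ell(s)^{1/2}$. Consequently
\begin{equation}\label{onestep}
\|F_s\|_S\le\|F_t\|_{S^+}+C_k\lambda^{-k}\ell(s)^{1/2}\qquad\text{for }S\subseteq\{|x|\le\tfrac18,\ |\xi|\ge\lambda\}\;.
\end{equation}
\item For $\Xi\ge1$, the norm of $G_t$ on $\{|\xi^\perp|\le\Xi,\ |\xi|\le\Xi^2\}$ is at most $C\sqrt\mu+C(\delta\Xi)^{1/4}$.
\item For $\lambda\ge1$ and a fixed constant $C_2$, its norm on $\{d_t\ge C_2r(\xi),\ |\xi|\ge\lambda\}$ is at most $C\sqrt\mu+C_k\lambda^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c(t)$ be the mean of $v(t,\cdot)$ over $\{\delta<|x|<\frac12\}$. At time $t$ put $u=\chi_0(x)(v-c)$ and $h=(u,du)$, where the constant $c$ is set equal to $c(t)$ after differentiation. Poincar\'e's inequality holds on these annuli uniformly in $\delta$. Therefore
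\[
\|h\|+|\dot c|\le C\ell(t)^{1/2}\;,\qquad \|h\|_{\{|x|>\delta\}}\le C(\mu\ell(t))^{1/2}\;.
\]
Define $\psi(t)$ by $\langle\psi(t),\phi(t)\rangle=\Omega_t(u,Q\phi)$ for all Schwartz solutions of $(\partial_t+iA)\phi=0$. Then $\psi=B_+u+iB_-\nn u$, where $B_\pm\in\Psi^{\pm1/2}$ has principal symbol $\frac12(\det\bar g)^{1/4}|\xi|_{\bar g}^{\pm1/2}$. In particular $\langle D\rangle^{1/2}\psi=Bh$ with $B\in\Psi^0$.

(1) The upper bounds are now clear. The principal symbols of $B_\pm$ are real and even, so adding and subtracting $\psi_v$ and $\overline{\psi_{\bar v}}$ gives
\[
c\,\ell^{1/2}\le\|h\|\le C\big(\|\psi_v\|_{H^{1/2}}+\|\psi_{\bar v}\|_{H^{1/2}}+\|h\|_{H^{-1}}\big)\;.
\]
Splitting $h$ at $|x|=\delta$ shows that $\|h\|_{H^{-1}}\le C(\sqrt\mu+\sqrt\delta)\ell^{1/2}$. This term can be absorbed.

(2) Differentiate $\Omega_t(u,Q\phi)$ by \eqref{green}, with $\phi=U(t,s)\phi_\rho$. Three terms arise. The first pairs $Q\phi$ with $\Box u$, which is supported in $|x|\ge\frac14$ and has norm $O(\ell^{1/2})$. The second pairs $u$ with $\mathcal R\phi$. The third is $-\dot c\,\Omega_t(\chi_0,Q\phi)$. By Lemma \ref{pack} all three are $O(|\xi|^{-\infty})\ell^{1/2}$. Inequality \eqref{onestep} follows by duality from \eqref{step}.

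(3) The part of $h$ in $|x|>\delta$ contributes $C\sqrt\mu$. Let $h_0$ be the remaining part. We may assume $\delta\Xi\le\frac14$, and we have to estimate $1_{|D^\perp|\le2\Xi}Bh_0$. Put $\delta'=(\delta/\Xi)^{1/2}\ge2\delta$. The kernel of $B$ is $O(|x-x'|^{-n})$, so $\|Bh_0\|_{\{|x|\ge\delta'\}}\le C(\delta/\delta')^{n/2}\|h_0\|$. The Hilbert--Schmidt bound in the $n-1$ transversal variables gives $\|1_{|D^\perp|\le2\Xi}1_{|x|\le\delta'}\|\le C(\Xi\delta')^{(n-1)/2}$. Both factors are at most $C(\delta\Xi)^{1/4}$.

(4) By Lemma \ref{pack}, $h_0$ contributes $O(|\xi|^{-\infty}\langle x\rangle^{-\infty})$ to $G_t$ on $\{|x|\ge2r(\xi)\}$. So the estimate holds on this set, at every time. If $|x|<2r(\xi)$ and $d_t\ge C_2r(\xi)$ with $C_2$ large, then by \eqref{twist} one step of any chain, in either direction, leads into that set. Apply \eqref{onestep} on dyadic frequency shells and sum the squares.
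\end{proof}

The next lemma shows that the uncertainty principle, with a power gain, survives a small perturbation of the Weyl relations.

\begin{lemma}\label{stable}
Let $X$ be self-adjoint and let $W_s$, $s\ge0$, be unitary operators with $\|W_s^*XW_s-X-s\|\le8^{-4}s$. Suppose that $\|w\|\le1$ and $\|W_sw-w\|\le bs$ for all $s\ge0$. Then $\|1_{|X|\le r}\,w\|\le C(rb)^{1/4}$ for all $r>0$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $L=8^4$ and $f(r)=\|r(X-ir)^{-1}w\|\le1$. For $0\le s\le Lr$ the resolvent identity gives
\[
f(r)\le\|r(W_s^*XW_s-ir)^{-1}w\|+Lrb\le2\|r(X+s-ir)^{-1}w\|+Lrb\;.
\]
Distinguishing $|y|\le2Lr$ from $|y|>2Lr$, one checks that
\[
\frac1{Lr}\int_0^{Lr}\frac{r^2\,ds}{(y+s)^2+r^2}\le\frac{16}L\,\frac{(Lr)^2}{y^2+(Lr)^2}\qquad(y\in\R)\;.
\]
By the spectral theorem, some $s\le Lr$ satisfies $\|r(X+s-ir)^{-1}w\|\le4L^{-1/2}f(Lr)$. Thus $f(r)\le L^{-1/4}f(Lr)+Lrb$. Iterating $j$ times gives $f(r)\le L^{-j/4}(1+CL^jrb)$. For $rb<1$ choose $L^j\asymp(rb)^{-1}$, and use $\|1_{|X|\le r}w\|\le\sqrt2f(r)$.
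\end{proof}

We now state the central estimate. The large parameter is $e^T$. Let $\rho(t)=(x(t),\xi(t))$, $0\le t\le t_1\le T$, be a chain in $\{|x|\le\frac1{10},\ e^{cT}\le|\xi|\le e^{CT}\}$, which we call the reference. Split $z_{\rho(t)}=(z^\perp,z^\parallel)$, where the scalar $z^\parallel$ is the frequency component along $\xi(t)$. Let $0=s_0<\dots<s_I=t_1$ be integers with gaps at most $\Delta$, where $I$ is bounded independently of $T$. Let $C_1$ be a large constant, depending only on $H$, and suppose that
\[
R\ge\max_t|\xi(t)|^{-\frac12+2\epsilon_0}\;,\qquad R_1:=Te^{C_1(\Delta+1)}R=o(1)\;.
\]
Let $S$ be a subset of $\{|z^\perp|\le R,\ |z^\parallel|\le\frac13\}$ at time $0$. A chain starting in $S$ is \emph{admissible} if $|z^\perp|+|z^\parallel-z^\parallel(0)|<R_1$ along it. Let $S_j$ be the set reached by admissible chains at time $s_j$.

\begin{proposition}\label{escape}
Let $F_t$ be as in Lemma \ref{data}. Up to a negligible term, the inequality
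\begin{equation}\label{esc}
\|F_0\|_S\le C_I\sum_{j=1}^I\|F_{s_j}\|_{S_j\cap\{|z^\perp|>R\}}+C_I\,\theta\,\|F_{t_1}\|_{S_I}
\end{equation}
holds with $\theta=1$. Suppose in addition that $t_0$ is one of the $s_j$, and that for some $\nu'\ge0$ and $K\ge1$ with $K^3TR_1=o(1)$ the reference satisfies
\begin{equation}\label{distortion}
m(t,s)\le Ke^{\nu'(t-s)}\quad(t_0\le s\le t\le t_1)\;,\qquad m(t_1,t_0)\ge K^{-1}e^{\nu'(t_1-t_0)}\;.
\end{equation}
Then \eqref{esc} holds with $\theta=\big(|\xi(t_0)|\,R_1^2/m(t_1,t_0)\big)^{1/4}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a test function.} Let $\chi\in C_0^\infty(\R^{2n-1})$ equal one for $|z^\perp|\le3$ and vanish for $|z^\perp|\ge4$. Let $\chi_j$ be the Weyl quantisation of $\chi(z^\perp/R)$ at time $s_j$. For $f$ supported in $S$ with $\|f\|=1$, put
\[
w_0=\W^*f\;,\qquad w_j=\chi_jU(s_j,s_{j-1})w_{j-1}\;,\qquad w_j'=(1-\chi_j)U(s_j,s_{j-1})w_{j-1}\;.
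\]
The operators $\chi_j$ are uniformly bounded, and they map a packet at a point of frequency $\asymp|\xi(s_j)|$ to a packet at the same point. So \eqref{step} remains valid when $\chi_j$ or $1-\chi_j$ is inserted. Up to negligible errors, $\chi_j$ annihilates the packets with $|z^\perp|\ge5R$ and fixes those with $|z^\perp|\le2R$. Hence only chains with $|z^\perp|\le6R$ at all earlier times $s_j$ contribute.

These chains are admissible. Indeed, by homogeneity the flow preserves the line $z^\perp=0$ and keeps $z^\parallel$ constant on it. So in a unit of time both $z^\perp$ and $z^\parallel$ change by at most $C(|z^\perp|+R)$. It follows that $w_j$ lives on $S_j$ and that $w_j'$ lives on $S_j\cap\{|z^\perp|>R\}$. By Lemma \ref{data}(2), up to a negligible term,
\[
\langle F_0,f\rangle=\sum_{j=1}^I\langle\psi(s_j),w_j'\rangle+\langle\psi(t_1),w_I\rangle\;.
\]
This proves the first claim. For the second we must show that $\|w_I\|\le C_I\theta$.

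\emph{Step 2: reduction to unitary operators.} Split $f$ according to intervals of length $R_1$ in $z^\parallel$. By admissibility, the corresponding parts of $w_I$ live on sets of bounded overlap. So it suffices to treat one part, normalised to have $\|f\|=1$. We dilate the reference by a factor close to $1+z^\parallel(0)$, which does not change $\M$. All the functions $U(t,s_j)w_j$, $s_j\le t\le s_{j+1}$, and $w_I$ then live on $B(\rho(t),R_2)$ with $R_2=CR_1$.

Define $a_*$ by \eqref{quad}. Let $b=\tilde\chi(z/R_2)(a-a_*)$, where $\tilde\chi\in C_0^\infty(\R^{2n})$ is real and equals one for $|z|\le3$. Since $a-H$ has order zero and $|\xi(t)|R_2^2\ge1$, we have
\[
b=|\xi(t)|\,R_2^3\,b_0(t,z/R_2)\qquad\text{with $b_0(t,\cdot)$ bounded in }C_0^\infty\;.
\]
The operator $(a_*+b)^w$ has a unitary propagator $V$ which preserves the Schwartz space. By (W2) and Duhamel's formula, replacing $U$ by $V$ in the definition of $w_I$ causes an error that is negligible in $L^2$.

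By Fourier inversion, each $\chi_j$ is an integral of the unitary operators $e^{ip\cdot Z}$ against a measure of bounded total variation. Let $w$ be the function $w_j$ with $s_j=t_0$. Then, up to a negligible error, $w_I$ is an integral of functions $\mathcal V(t_1)w$ against a measure of total variation at most $C^I$. Here $\mathcal V(t)$ is the evolution by $V$ from $t_0$ to $t$, interrupted at the times $s_j$ by operators $e^{ip\cdot Z}$. We fix one such $\mathcal V$.

\emph{Step 3: the Heisenberg equations.} Put $\hat Z(t)=\mathcal V(t)^*Z_{\rho(t)}\mathcal V(t)$. Commutators with linear symbols are given exactly by Poisson brackets, and conjugation by $e^{ip\cdot Z}$ adds constants to $Z$. Therefore
\begin{equation}\label{heis}
\hat Z(t)=\M(t,t_0)Z_{\rho(t_0)}+c(t)+\int_{t_0}^t\M(t,t')\,\Gamma\big(t',\hat Z(t')\big)\,dt'\;,
\end{equation}
where $c(t)\in\R^{2n}$ and $\Gamma=|\xi(t)|^{-1}J\nabla_zb$. Here $\Gamma(t,\hat Z)$ stands for $\int\hat\Gamma(t,p)e^{ip\cdot\hat Z}\,dp$, which is a bounded operator, and $\int|p|\,|\hat\Gamma(t,p)|\,dp\le CR_1$.

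Write $m=m(t_1,t_0)$ and choose unit vectors $q,q'$ with $q\cdot\M(t_1,t_0)q'=m$. Let $W_s$ be the phase space translation with $W_s^*Z_{\rho(t_0)}W_s=Z_{\rho(t_0)}+sq'/m$. Its generator is $\pm m^{-1}|\xi(t_0)|\,Jq'\cdot Z_{\rho(t_0)}$, so (W3) gives
\begin{equation}\label{slow}
\|W_sw-w\|\le C_I\,s\,|\xi(t_0)|R_1/m\;.
\end{equation}
By \eqref{heis}, the operators $Y(t)=W_s^*\hat Z(t)W_s-\hat Z(t)$ are bounded. Self-adjoint operators with bounded difference satisfy $\|e^{iX}-e^{iX'}\|\le\|X-X'\|$. Subtracting \eqref{heis} from its conjugate by $W_s$, we thus find
\[
\Big\|Y(t)-\frac sm\M(t,t_0)q'\Big\|\le CKR_1\int_{t_0}^te^{\nu'(t-t')}\|Y(t')\|\,dt'\;.
\]
Gronwall's inequality gives $\|Y(t)\|\le CKe^{\nu'(t-t_0)}s/m$. We insert this on the right and use the lower bound in \eqref{distortion}. For $X=q\cdot\hat Z(t_1)$ this yields
\[
\|W_s^*XW_s-X-s\|\le CK^3TR_1\,s=o(1)\,s\;.
\]
Lemma \ref{stable} and \eqref{slow} now give $\|1_{|q\cdot Z|\le2R_2}\,\mathcal V(t_1)w\|\le C_I\theta$, where $Z=Z_{\rho(t_1)}$. The vector $q$ does not depend on $\mathcal V$, so the same bound holds for $1_{|q\cdot Z|\le2R_2}\,w_I$. By (W2) this projection changes $w_I$ only negligibly.
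\end{proof}

\subsection{The lower bound in narrow tubes}\label{narrow}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
Let $v$ follow $\gamma$ with width $\delta=e^{-\beta T}$ and leakage $\mu\to0$. We use only integer times, so we may round $T$ down. Replacing $v$ by $\bar v$ if necessary, assume $\|G_0\|\ge c$. Fix a small $\epsilon>0$, put $\epsilon_0=\epsilon/10$, and define
\[
\Tu_t=\{d_t\le\delta^{1-\epsilon},\ |\xi|\ge\delta^{-2+\epsilon}\}\;.
\]
We claim that, uniformly in $0\le t\le T$,
\begin{equation}\label{outside}
\|G_t\|_{\R^{2n}\setminus\Tu_t}\le C\sqrt\mu+o(1)\;.
\end{equation}
Apply Lemma \ref{data}(3) and (4) with $\Xi=\lambda=\delta^{-1+\epsilon/4}$. A point which lies in neither of the two sets there has $d_t<C_2r(\xi)$. Moreover it satisfies either $|\xi|>\Xi^2$ or $\Xi<|\xi^\perp|\le C_2|\xi|r(\xi)$. For small $\delta$ each alternative implies $|\xi|\ge\delta^{-2+\epsilon}$, and then $C_2r(\xi)\le\delta^{1-\epsilon}$. This proves \eqref{outside}.

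In case (a), choose integers $t_0\le t_1\le T$ at which the maximum in \eqref{defD} is attained up to a constant, and put $\nu'=0$ and $K=Ce^{C_0T}$. In case (b), take $t_0=0$, $t_1=T$, $\nu'=\nu$ and a suitable $K=e^{o(T)}$. In both cases \eqref{distortion} holds for $\gamma$, and $m(t_1,t_0)/\ell(t_0)=\D(T)e^{o(T)}$.

Let $R=4\delta^{1-\epsilon}$ and $\Delta=\zeta T$, where $\zeta>0$ is small. Choose a bounded number of times $s_j$, including $t_0$, with gaps at most $\Delta$. If $\epsilon$ and then $\zeta$ are small enough, we have $K^3TR_1\to0$. In case (a) this uses $\beta>3C_0$.

Put $\lambda_1=\delta^{-2+3\epsilon}\D(T)$. For each dyadic $\lambda\le\lambda_1$ take the reference $(0,\lambda\xi_\gamma(t))$ and the set $S=\Tu_0\cap\{|z^\parallel|\le\frac13\}$. These sets cover $\Tu_0\cap\{|\xi|\le c\lambda_1\}$. We discard the empty ones, so that $\lambda\ell(0)\ge\frac12\delta^{-2+\epsilon}$. (If $t_1=0$, none remain.) There are two possibilities.

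If $\lambda\ell(s_j)<\frac12\delta^{-2+\epsilon}$ for some $j$, we end the reference at the first such $s_j$ and use \eqref{esc} with $\theta=1$. The final set $S_j$ is then disjoint from $\Tu_{s_j}$. Otherwise we use the second part of Proposition \ref{escape}, with
\[
\theta^4=\frac{\lambda\ell(t_0)R_1^2}{m(t_1,t_0)}\le\delta^{\epsilon}e^{2C_1\zeta T+o(T)}\le\delta^{\epsilon/2}\;.
\]
In both cases the frequency of the reference is at least $ce^{-C_0\Delta}\delta^{-2+\epsilon}$. Hence $|\xi(t)|^{-1/2+2\epsilon_0}\le Ce^{C_0\Delta}\delta^{1-9\epsilon/10}\le R$ for small $\zeta$, and the proposition applies.

The sets $S_j\cap\{|z^\perp|>R\}$ are disjoint from $\Tu_{s_j}$. On $S_j$ we have $|\xi|\asymp\lambda\ell(s_j)$, so $|G_{s_j}|\asymp\lambda^{1/2}|F_{s_j}|$, and for fixed $j$ these sets have bounded overlap as $\lambda$ varies. Multiply \eqref{esc} by $\lambda^{1/2}$, sum the squares and use \eqref{outside}. We obtain
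\[
\|G_0\|_{\{|\xi|\le c\lambda_1\}}\le C_\zeta\sqrt\mu+o(1)\longrightarrow0\;.
\]
By Lemma \ref{data}(1), $\Lambda(v)\ge c\lambda_1$ for large $T$. Since $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The lower bound in tubes of fixed radius}\label{fixed}

A fixed tube may contain many geodesics that stay in it. We apply Proposition \ref{escape} along each of them, with the help of a standard cone argument.

\begin{lemma}\label{cone}
Let $\LL$ be a real diagonal matrix with largest entry $\nu_*$. There are $c_1,C>0$ such that the following holds for all small $\eta>0$.
\begin{enumerate}[(i)]
\item A product of $j$ matrices, each within $\eta$ of $e^\LL$, has norm between $C^{-1}e^{(\nu_*-C\eta)j}$ and $e^{(\nu_*+C\eta)j}$.
\item If $|y_{j+1}-e^\LL y_j|\le\eta(|y_j|+\varrho)$ for $0\le j<T$, then $|y_j|\le Ce^{C\eta j}(|y_0|+\varrho)+Ce^{-c_1(T-j)}|y_T|$.
\end{enumerate}
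\end{lemma}

\begin{proof}
For (ii), split $y=(y^+,y^-)$ according to the positive and the non-positive entries of $\LL$, and use the norm $\max(|y^+|,|y^-|)$. For small $\eta$, the condition $|y_j^+|\ge\max(|y_j^-|,\varrho)$ passes from $j$ to $j+1$ and implies $|y_{j+1}|\ge e^{c_1}|y_j|$. If it holds at $j$, then $|y_j|\le e^{-c_1(T-j)}|y_T|$. If it fails at $j$, it fails at all earlier steps, and $\max(|y_i^-|,\varrho)$ grows by a factor of at most $1+C\eta$ in each of them.

For (i), the upper bound is clear. For the lower bound let $y^+$ be the component in the top eigenspace. The cone $|y^+|\ge|y^-|$ is invariant, and in it $|y^+|$ grows by a factor of at least $e^{\nu_*}-C\eta$ in each step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By Lemma \ref{cone}(i), $\nu$ is the largest entry of $\LL$. We may assume $\nu>0$, since $\Lambda\ge c$ always holds. We choose small numbers $\zeta$, $\eta$, $\delta_1$, $\lambda_0^{-1}$ and $\delta$ in this order, and put $\epsilon_0=\frac1{12}$. Constants that multiply $\eta$ in an exponent are independent of all these choices. Other constants are independent of $\lambda_0$ and $\delta$.

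Put $\kappa=n^{-1}\mathrm{tr}\,\LL$. Taking determinants in \eqref{sympl} and \eqref{ar} gives
\begin{equation}\label{kappa}
\big|\log\big(\ell(s)/\ell(t)\big)-\kappa(t-s)\big|\le C\eta|t-s|+C_\eta\;.
\end{equation}
Since $\ell(s)/\ell(t)\le m(t,s)$, we have $\kappa\le\nu$.

Let $\Tu_t=\{d_t\le\delta_1\}$. A chain \emph{stays in the tube} if it lies in $\Tu_j$ at each integer time $j$. The \emph{doubled tube} is defined with $2\delta_1$. Writing $\xi=\xi^\parallel\omega(t)+\xi^\perp$, we use there the coordinates
\[
y=\big(x,\ \xi^\perp/\xi^\parallel+\omega(t)\log(\xi^\parallel/\ell(t))\big)\;.
\]
They agree with $z$ to first order on $\gamma$, and dilations act on them by translations. Hence $d\Phi_{j+1,j}=\M(j+1,j)+O(\delta_1)$ in these coordinates, at every frequency. For small $\delta_1$, chains of large frequency in the doubled tube therefore have three properties.
\begin{enumerate}
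\item[(C1)] The ratio $|\xi|/\ell$ changes by a factor of at most $e^\eta$ in each step, including a step that leaves the tube.
\item[(C2)] By Lemma \ref{cone}(i), $|\log m(t,s)-\nu(t-s)|\le C\eta(t-s)+C_\eta$ along the chain for $s\le t$.
\item[(C3)] For two such chains $y,\tilde y$, the sequence $P(j)(y(j)-\tilde y(j))$ satisfies the hypothesis of Lemma \ref{cone}(ii), with $2\eta$ for $\eta$ and with $\varrho$ equal to a constant times the largest jump.
\end{enumerate}

Let $v$ follow $\gamma$ up to time $T$, which we may take to be an integer, with width $\delta$ and leakage $\mu=e^{-\sigma T}$. For large $\lambda_0$ and small $\delta$, Lemma \ref{data}(3) and (4) give
\begin{equation}\label{out2}
\|G_t\|_{\{|\xi|\le\lambda_0\}}\le C\sqrt\mu+C(\delta\lambda_0)^{1/4}\;,\qquad
\|G_t\|_{\{|\xi|\ge\lambda\}\setminus\Tu_t}\le C\sqrt\mu+C_k\lambda^{-k}\quad(\lambda\ge\lambda_0^{1/2})\;.
\end{equation}

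\emph{Case 1: $\kappa<\nu$.} We may assume that $\|G_0\|\ge c$ and that $2\epsilon<\nu-\max(\kappa,0)$. Fix a dyadic $\lambda\in[\lambda_0,e^{(\nu-\epsilon)T}]$ and put $T'=\lceil(\nu-\epsilon)^{-1}\log\lambda\rceil\le T$. The large parameter is now $e^{T'}$. Consider the shell $\mathcal A=\Tu_0\cap\{\lambda\le|\xi|<2\lambda\}$. By (C1), \eqref{kappa} and induction, chains from $\mathcal A$ in the doubled tube satisfy
\[
|\xi(j)|=\lambda\ell(j)e^{O(\eta T')}\ge e^{\epsilon T'/2}\qquad(j\le T')\;.
\]
Call a point reached by such a chain at time $j$ \emph{trapped} if some chain starting from it stays in the tube from time $j$ to time $T'$.

Let $S'_j$ be a set of such points none of which is trapped. Apply \eqref{onestep} repeatedly, with $S'_{i+1}=(S'_i\cap\Tu_i)^+$. The set $S'_{T'}\cap\Tu_{T'}$ is empty, and the parts $S_i'\setminus\Tu_i$ are controlled by \eqref{out2}. Hence
\begin{equation}\label{untrapped}
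\lambda^{1/2}\|F_j\|_{S'_j}\le e^{(C\eta-\sigma/2)T'}\;.
\end{equation}

Divide $\mathcal A$ into $O(r^{-2n})$ cells of diameter $r=e^{-\zeta T'}$ in the coordinates $y$. A cell without trapped points is controlled by \eqref{untrapped}. For any other cell $S$, take as reference a chain from $S$ that stays in the tube up to time $T'$. Apply Proposition \ref{escape}, with $T'$ in place of $T$ and
\[
t_0=0\;,\qquad t_1=\big\lfloor(1-\tfrac{\epsilon}{2\nu})T'\big\rfloor\;,\qquad R=r^{1/2}\;,\qquad\Delta=\eta T'\;,\qquad\nu'=\nu\;,\qquad K=e^{C\eta T'}\;.
\]
By (C2) its hypotheses hold if $\zeta\le\epsilon/6$ and $\eta\ll\zeta$. Moreover $\theta^4\le e^{(\nu-\epsilon)T'-(\nu-\epsilon/2-C\eta)T'}$, so $\theta\le e^{-\epsilon T'/12}$.

We claim that $S_j\cap\{|z^\perp|>R\}$ contains no trapped point. An admissible chain that ends at a trapped point can be continued in the tube up to time $T'$. By (C1) its distance from the reference at that time is $O(T')$. By (C3) its distance at time $s_j\le t_1$ is therefore at most
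\[
Ce^{C\eta T'}r+CT'e^{-c_1\epsilon T'/(2\nu)}\;.
\]
This is $o(R)$ if $\eta\ll\zeta<c_1\epsilon/(2\nu)$, which proves the claim.

Now \eqref{esc} and \eqref{untrapped} give $\|G_0\|_S\le e^{C\eta T'}(e^{-\sigma T'/2}+e^{-\epsilon T'/12})$. If $\zeta$ is small compared with $\sigma$ and $\epsilon$, summing over the cells yields $\|G_0\|_{\mathcal A}\le\lambda^{-c}$. We sum over $\lambda$ and use \eqref{out2} and Lemma \ref{data}(1):
\[
c\le\|G_0\|\le C\sqrt\mu+C(\delta\lambda_0)^{1/4}+C\lambda_0^{-c}+Ce^{-(\nu-\epsilon)T}\Lambda(v)\;.
\]
The first three terms are absorbed by choosing $\lambda_0$ large, then $\delta$ small, and then $T$ large. Thus $\Lambda(v)\ge ce^{(\nu-\epsilon)T}$.

\emph{Case 2: $\kappa=\nu$.} Here the red-shift alone gives the bound. We may assume $\|G_T\|\ge c$. For dyadic $\lambda\ge\lambda_0$, apply \eqref{onestep} backwards in time from $\Tu_T\cap\{\lambda\le|\xi|<2\lambda\}$, and split off at each step the part outside the tube. By (C1) and \eqref{kappa}, the frequencies that occur at time $T-i$ are comparable to
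\[
\lambda\,\frac{\ell(T-i)}{\ell(T)}\,e^{O(\eta i)}\ge c\,\lambda\,e^{(\nu-C\eta)i}\;.
\]
So the sets at that time overlap at most $C(1+i)$ times as $\lambda$ varies, and on them $(\lambda/\ell(T))^{1/2}|F_{T-i}|\le Ce^{\eta i}|G_{T-i}|$. After multiplication by $(\lambda/\ell(T))^{1/2}$, the remainders in \eqref{onestep} sum to $O(\lambda^{-1})$. We sum the squares over $\lambda$. Using \eqref{out2} for the parts split off, and Lemma \ref{data}(1) at time $0$, we obtain
\[
\|G_T\|_{\Tu_T\cap\{|\xi|\ge\lambda_0\}}\le Ce^{-(\nu-C\eta)T}\Lambda(v)+C\sum_{i\le T}e^{C\eta i}\big(\sqrt\mu+\lambda_0^{-1}e^{-\nu i}\big)+C\lambda_0^{-1}\;.
\]
The rest of $G_T$ is controlled by \eqref{out2}. For $\eta$ small compared with $\sigma$ and $\nu$, we conclude as before that $\Lambda(v)\ge ce^{(\nu-C\eta)T}$.

In both cases the lower bound in (c) follows, since $\epsilon$ and $\eta$ can be decreased.
\end{proof}

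\section{Part II: Applications to black hole spacetimes}\label{applications}

\subsection{The loss of regularity in local energy decay}

The following theorem quantifies the obstructions to decay found in \cite{Sb}. It needs only (H1) and (H2).

\begin{theorem}\label{LED}
Let $0<\delta\le1$ and $s\ge0$.
\begin{enumerate}[(i)]
\item Suppose that $E_{\tau,\N_\delta}(v)\le P(\tau)\|dv\|_{H^s}^2$ for all $\tau\ge0$ and all solutions with data supported in $\N_\delta$. Then $P(\tau)\ge\E(\tau)\,e^{-2s\nu\tau-o(\tau)}$.
\item Suppose that $\E\ge\E_*>0$, and let $\nu'>\nu$. There are solutions $v_\lambda$ with $\|dv_\lambda\|_{H^s}\le C_s\lambda^s$ such that, as $\lambda\to\infty$,
\[
E_0(v_\lambda)\to1\;,\qquad\int_0^\infty E_{\tau,\N_\delta}(v_\lambda)\,d\tau\ge\Big(\frac{\E_*}{\nu'}-o(1)\Big)\log\lambda\;.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{exist}(i) with $\lambda=e^{\nu'T}$, where $\nu'>\nu$. The width may be taken to be a negative power of $\lambda$. Evaluating at $\tau=T$ gives (i), and integrating over $[0,T]$ gives (ii).
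\end{proof}

By (ii), the norm of the data in an ILED estimate covering $\N_\delta$ must exceed the energy norm on these solutions by a factor of order $\sqrt{\log\lambda}$.

\subsection{Schwarzschild and Kerr black holes}

We use the time function $t^*$ and the vector field $N=-(dt^*)^\sharp$ of \cite{Sb}, on the domain of dependence of $\{t^*=0\}$. Since these choices are stationary, regular at the event horizon and asymptotically flat, (H2) holds.

Each geodesic below is invariant under an isometry which preserves $N$ and translates $t^*$. Equivariant coordinates then satisfy (H1) and make the linearised flow periodic. Thus $\gamma$ is almost reducible, and all parts of Theorem \ref{main} apply.

To compute $\nu$, note that $\Phi$ preserves the dilation field and the one-form $\xi\cdot dx$. So $\M$ is block triangular. Its diagonal blocks are $1$, the ratio $\ell(s)/\ell(t)$, and the evolution of $(Y,\nabla_{\dot\gamma}Y/\E)$ for Jacobi fields in $\dot\gamma^\perp/\dot\gamma$. If $\E(\tau)\asymp e^{-\kappa\tau}$ and $\nu_\perp$ is the top Floquet exponent of the last block, then
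\begin{equation}\label{nu}
\nu=\max(0,\kappa,\nu_\perp)\;.
\end{equation}

\subsubsection{The photon sphere}

Let $\gamma$ be a null geodesic on $\{r=3m_0\}$ in Schwarzschild. Then $t^*$ is an affine parameter and $\E=1$. By \cite[Section 3.1.1]{Sb}, the operator $R(\cdot,\dot\gamma)\dot\gamma$ has the eigenvalue $1/(27m_0^2)$ on a parallel direction. As the metric is Ricci flat, the other eigenvalue on $\dot\gamma^\perp/\dot\gamma$ is $-1/(27m_0^2)$. Hence $\nu=1/(3\sqrt3\,m_0)$. In the sense of Theorem \ref{main}(c), waves of frequency $\lambda$ can follow $\gamma$ for a time asymptotic to $3\sqrt3\,m_0\log\lambda$, and no longer. For $s=\frac12$ the rate in Theorem \ref{LED}(i) matches that in Dyatlov's upper bound quoted in Section \ref{review}.

\subsubsection{The event horizon}

Extend the initial slice to $\{r>m_0\}$ and let $\gamma$ be a generator of $\{r=2m_0\}$. With $\kappa=1/(4m_0)$, an affine parameter is $\kappa^{-1}e^{\kappa t^*}$, and $\E(\tau)=e^{-\kappa\tau}$. The curvature operator on $\dot\gamma^\perp/\dot\gamma$ is a multiple of the identity by spherical symmetry, and it is trace free. So it vanishes, Jacobi fields are affine functions of the affine parameter, and $\nu_\perp=\kappa$. By \eqref{nu}, $\nu=\kappa$.

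The optimal time is therefore $4m_0\log\lambda$, which is the time at which the red-shifted frequency $\lambda\E(\tau)$ has dropped to one. By Theorem \ref{LED}(i), an estimate near the horizon that loses $s$ derivatives cannot give an exponential rate of energy decay larger than $(1+2s)\kappa$.

\subsubsection{Kerr and dynamical black holes}

Let $\gamma$ be a spherical photon orbit in the exterior of a subextremal or extremal Kerr black hole, that is, a null geodesic of constant $r$ whose polar motion is periodic or constant. It is invariant under a combination of a time translation and a rotation, and $\E\asymp1$ by \cite[Section 3.2.1]{Sb}. The optimal time is $\nu^{-1}\log\lambda$, where $\nu$ is the Floquet exponent of this particular orbit.

Stationarity is not needed for any of these conclusions. Suppose that a spacetime satisfies (H1) and (H2), and that its metric in $\N_1$ approaches that of one of the examples above in $C^2$ as $t\to\infty$, at any rate. Then $\gamma$ is almost reducible with the same exponent, and the optimal time is unchanged.

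\appendix

\section{Two counterexamples}\label{examples}

\begin{proposition}
There are null geodesics satisfying (H1) and (H2), with $\E=1$, that have the following properties.
\begin{enumerate}[(1)]
\item The first is regular with $\nu=1$, but $\Lambda(T,\delta,e^{-\sigma T})=e^{o(T)}$ for all fixed $\delta\in(0,1]$ and $\sigma>0$.
\item For the second, $\Lambda(T,e^{-T/100},e^{-T})\le C\,\D(T)^{1/2}$ along a sequence $T\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V(t,s)$ be bounded with all derivatives. Choose $f\in C_0^\infty(\R)$ with $f(y)=y^2$ near $0$ and $|Vf|\le\frac12$. On $\R^{1+3}$ take
\[
g=-\big(1+V(t,y_1-t)f(y_2)\big)dt^2+dy^2\;,\qquad N=\partial_t\;.
\]
The curves $\gamma_s:y=(t+s,0,0)$ are null geodesics with $\E=1$. They satisfy (H1) and (H2) uniformly in $s$. The linearised flow along $\gamma_s$ is the direct sum of a part which grows linearly and of
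\begin{equation}\label{hill}
\ddot y+V(t,s)\,y=0\;.
\end{equation}
Where $V=-1$, the vectors $e_\pm=(1,\pm1)$ in the $(y,\dot y)$-plane are multiplied by $e^{\pm t}$. In both examples the geodesic is $\gamma_0$, and the waves of low frequency follow some $\gamma_s$ inside its tube.

(1) We use Millionshchikov's classical method of rotations. Divide the time axis into blocks, indexed by all large integers $j$. In block $j$, first let $V=-1$ for a time $j^2$. Then let $V$ pass in unit time, with a fixed profile, to a value $\alpha^2$, stay there for a time $j$, and return to $-1$ in unit time. As $\alpha$ runs through $[1,1+2\pi/j]$, the transfer matrix of this second part is $B'R_{j\alpha}B+O(1/j)$, where $B,B'$ are fixed and $R_{j\alpha}$ is the rotation by the angle $j\alpha$. So it can be made to map any given line to any other.

Choose $\alpha_j$ so that it preserves $\R e_+$. Choose $\alpha_j'$ so that it maps $\R e_+$ to $\R e_-$ for even $j$, and $\R e_-$ to $\R e_+$ for odd $j$. In block $j$ we use
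\[
\alpha=\alpha_j'+(\alpha_j-\alpha_j')\,\chi(s\log j)\;,\qquad\chi\in C_0^\infty(\R,[0,1])\;,\quad\chi(0)=1\;.
\]
The $k$-th derivative in $s$ is $O(j^{-1}\log^kj)$, so $V$ is bounded with all derivatives.

Block $j$ ends at a time $\asymp j^3$, and the transfer matrices within the second parts are uniformly bounded. For $s=0$, equation \eqref{hill} therefore has a solution with $\log|(y,\dot y)|=t+o(t)$. For $s\ne0$ we have $\alpha=\alpha_j'$ for large $j$. Some solution is then multiplied alternately by $e^{j^2}$ and $e^{-j^2}$, so that $\log|(y,\dot y)|=O(j^2)=o(t)$. In an orthonormal frame adapted to such a solution, \eqref{hill} becomes a triangular, trace free system with bounded coefficients. Integrating it shows that $\gamma_0$ is regular with $\nu=1$, and that $\nu=0$ for $\gamma_s$ with $s\ne0$. Theorem \ref{exist}(i), applied to $\gamma_{\delta/2}$ with width $\delta/2$ and $\lambda=e^{\epsilon T}$, proves (1).

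(2) Let $W\ge0$ be a nonzero bump function on $(0,1)$. Let $B(\alpha)$ be the transfer matrix of \eqref{hill} over this interval for $V=-1+\alpha W$, written in the basis $e_\pm$. By Sturm's theory, the line $B(\alpha)\R e_+$ turns with nonzero speed, and without bound as $\alpha\to\infty$. So the entry $B_{++}$ has a simple zero $\alpha_*$.

Put $P_k=k!$ and $s_k=e^{-P_k/2}$. Divide the time axis into blocks, the $k$-th of which consists of $40$ periods. In each period $V=-1$ for a time $P_k$, and then $V=-1+(\alpha_*+\sin(s-s_k))W$ for a unit time. The block ends at $T_k=(40+o(1))P_k$, and the earlier blocks have total length $o(P_k)$. The transfer matrix of one period has determinant one, norm $O(e^{P_k})$, and trace $B_{++}e^{P_k}+B_{--}e^{-P_k}$.

For $s=0$ the trace has size $\asymp e^{P_k/2}$. So $\D(T_k)\ge ce^{20P_k}$ along $\gamma_0$. For $s=s_k$ the trace is bounded. By the Cayley--Hamilton theorem the first $40$ powers of the transfer matrix are then $O(e^{P_k})$, and $\D(T_k)\le e^{(3+o(1))P_k}$ along $\gamma_{s_k}$. Theorem \ref{exist}(ii) thus applies to $\gamma_{s_k}$ with $\epsilon=\frac1{100}$, $\lambda=e^{10P_k}$ and width $s_k$. Since $2s_k\le e^{-T_k/100}$, the resulting solution follows $\gamma_0$ as required, and its frequency is $O(e^{10P_k})$.
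\end{proof}

\end{document}
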